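\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\newpar}{\subsection{}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Minimal volume and vanishing Euler characteristic]{The minimal volume of a
variety with vanishing holomorphic Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

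\begin{abstract}
The Severi inequality gives no information about a variety $X$ of general type and
maximal Albanese dimension with $\chi(X,\omega_X)=0$. We show that the smallest volume
of such a variety is $4\cdot n!$ in every dimension $n\geq 3$, and we classify the
varieties that attain it. The bound is a consequence of a sharp Severi inequality for
the higher cohomology of $\omega_X$.
\end{abstract}
\maketitle

\section{Introduction}

\newpar
Let $X$ be a smooth complex projective variety of dimension $n$, of general type and
of maximal Albanese dimension. Green and Lazarsfeld \cite{GL} proved that
$\chi(X,\omega_X)\geq 0$. The Severi inequality, due to Pardini \cite{Par} for surfaces
and to Barja \cite{Bar} and Zhang \cite{Zha} in general, says that
\[
  \vol(K_X)\geq 2\cdot n!\cdot\chi(X,\omega_X).
\]
Koll\'ar had conjectured that the right-hand side is always positive, but Ein and
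Lazarsfeld \cite[Ex.~1.13]{EL} found a threefold for which it vanishes. Varieties of
this kind have been studied in \cite{CDJ,CJ}. They are the ones about which the Severi
inequality is silent.

\begin{problem}\label{prob}
Suppose that $\chi(X,\omega_X)=0$. How small can $\vol(K_X)$ be, and for which
varieties is it smallest?
\end{problem}

The best result that we know of is due to Jiang \cite[\S4]{Jia}. For $n=3$, he
obtained $\vol(K_X)\geq 24$ from the classification by Chen, Debarre and Jiang
\cite{CDJ}. In higher dimensions, he proved by induction that $\vol(K_X)>2\cdot n!$.

\newpar
In this note we solve Problem~\ref{prob} in all dimensions. The minimum is
$4\cdot n!$ (Theorem~\ref{thm:main}). It is attained exactly by certain
$(\ZZ/2)^2$-covers of a product of three principally polarized abelian varieties
(Theorem~\ref{thm:equality}). The bound comes from a version of the Severi inequality
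for higher cohomology, which holds whether or not $\chi(X,\omega_X)$ vanishes.

The main tool is the positivity of direct images of pluricanonical bundles, in the form
of Kawamata's product formula for volumes. If $X$ fibers over a variety of general type
and maximal Albanese dimension, then the base and the fiber each contribute a factor of
$2$. In general, however, such a fibration only appears on an \'etale cover. The base
is then an orbifold, and its factor of $2$ is lost. The point of the proof is that the
multiple fibers that cause this loss also force a divisibility property on the general
fiber, and this gives the factor back.

\section{Reduction to higher cohomology}

\newpar
For a smooth projective variety $X$, we abbreviate
\[
  v(X)=\frac{\vol(K_X)}{(\dim X)!}\qquad\text{and}\qquad \chi(X)=\chi(X,\omega_X).
\]
Both numbers are birational invariants, and both are multiplicative in \'etale covers.
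``Generically finite'' always means generically finite onto the image. We write
$a\colon X\to A$ for the Albanese map, and identify $\Pic^0(X)$ with $\Pic^0(A)$. The
construction of Ein and Lazarsfeld works in every dimension $n\geq 3$.

\begin{example}\label{ex:EL}
For $k=1,2,3$, let $L_k$ be an ample line bundle on a nonzero abelian variety $A_k$,
and let $Y_k\to A_k$ be the double cover branched along a smooth member of $|2L_k|$.
Let $X$ be a resolution of the quotient of $Y_1\times Y_2\times Y_3$ by the diagonal
involution. The fixed locus has codimension $3$, and so the quotient has terminal
singularities. We have $A=A_1\times A_2\times A_3$ and, omitting pullbacks,
\[
  a_*\omega_X=\shO_A\oplus(L_2\otimes L_3)\oplus(L_1\otimes L_3)\oplus(L_1\otimes L_2).
\]
Consequently $\chi(X)=0$ and $v(X)=4\,\chi(L_1)\chi(L_2)\chi(L_3)$. Principal
polarizations give $v(X)=4$.
\end{example}

\newpar
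We need three known inequalities. Let $Z$ be a smooth projective variety of dimension
$d\geq1$, and let $b\colon Z\to B$ be a generically finite morphism to an abelian
variety such that $b^*\colon\Pic^0(B)\to\Pic^0(Z)$ is injective. For a line bundle $M$
on $Z$, let $h^0_b(M)$ be the minimum of $h^0(Z,M\otimes b^*P)$ over $P\in\Pic^0(B)$.
The Clifford--Severi inequalities \cite{Bar,Zha,BPS1} are
\begin{align}
  \vol(M)&\geq d!\cdot h^0_b(M),\label{eq:clifford}\\
  v(Z)&\geq 2\chi(Z).\label{eq:severi}
\end{align}
Next, let $X\to Z$ be an algebraic fiber space whose base $Z$ and general fiber $F$ are
both of general type. Kawamata's product formula \cite[Thm.~7.1]{Kaw} says that
\begin{equation}\label{eq:product}
  v(X)\geq v(F)\cdot v(Z).
\end{equation}

\newpar\label{par:kollar}
We also use the following facts about direct images \cite{Kol1,Kol2}. Let
$f\colon X\to Z$ be a surjective morphism of projective varieties with $X$ smooth, and
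let $Q$ be a torsion line bundle on $X$.
\begin{enumerate}
\item The sheaves $R^jf_*(\omega_X\otimes Q)$ are torsion-free, and they have no higher
direct images under generically finite morphisms.
\item They are locally free if $Z$ is smooth and $f$ is smooth outside a simple normal
crossing divisor in $Z$.
\item If $Z$ is smooth and the general fiber is connected of dimension $i$, then
$R^if_*\omega_X\cong\omega_Z$.
\end{enumerate}
For a morphism $g\colon X\to B$ to an abelian variety, Hacon's generic vanishing
theorem \cite{Hac} and the Leray spectral sequence give
\begin{equation}\label{eq:gv}
  H^j(X,\omega_X\otimes Q\otimes g^*P)\cong
  H^0\bigl(B,R^jg_*(\omega_X\otimes Q)\otimes P\bigr)
\end{equation}
for general $P\in\Pic^0(B)$. The twist by $Q$ is harmless in these statements, because
$\omega_X\otimes Q$ is a summand of the direct image of the canonical bundle of an
\'etale cover.

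\newpar\label{par:CJ}
From now on, $X$ is of general type and of maximal Albanese dimension, and $n=\dim X$.
Given an abelian subvariety $K\subseteq A$ and a torsion point $Q\in\Pic^0(A)$, define
\[
  h(K,Q)=\min_{P\in\Pic^0(A/K)}h^{\dim K}(X,\omega_X\otimes Q\otimes P).
\]
For $K=0$, this number is $\chi(X)$. Chen and Jiang \cite[Thm.~1.1]{CJ} proved that
there is a finite decomposition
\begin{equation}\label{eq:CJ}
  a_*\omega_X\cong\bigoplus_j\shG_j,\qquad \shG_j=p_j^*\shF_j\otimes Q_j.
\end{equation}
Here $p_j\colon A\to A/K_j$ is the quotient by an abelian subvariety, $\shF_j$ is a
nonzero M-regular sheaf, and $Q_j\in\Pic^0(A)$ is torsion. We only use two properties
of $\shF_j$: all its twists by $\Pic^0(A/K_j)$ have sections, and it is ample
\cite[Cor.~3.2]{Deb}. The first one implies that
\begin{equation}\label{eq:positive}
  h(K_j,Q_j^{-1})\geq 1\qquad\text{for every $j$.}
\end{equation}

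A summand with $K_j=A$ is a sum of copies of $Q_j$, and it contributes its rank to
$h^{\dim A}(X,\omega_X\otimes Q_j^{-1})$. Since $\dim A\geq n$, Serre duality shows that
there is at most one such summand, and that it must be $\shO_A$.

\begin{lemma}\label{lem:exists}
If $\chi(X)=0$, then $K_j\neq0$ for every $j$, and $K_j\neq A$ for some $j$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:positive}. If the second one failed, we
would have $a_*\omega_X\cong\shO_A$, and $X$ would be birational to $A$.
\end{proof}

\section{The main result}

\newpar
The Severi inequality bounds $h(K,Q)$ for $K=0$. For the intermediate subvarieties, the
constant turns out to be twice as large.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$, of general type and of maximal
Albanese dimension.
\begin{enumerate}
\item[(a)] For every abelian subvariety $K\subseteq A$ other than $0$ and $A$, and every
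torsion point $Q\in\Pic^0(A)$, one has
\[
  \vol(K_X)\geq 4\cdot n!\cdot h(K,Q).
\]
\item[(b)] If $\chi(X,\omega_X)=0$, then $\vol(K_X)\geq 4\cdot n!$.
\end{enumerate}
\end{theorem}

Both parts are sharp for every $n\geq3$. Indeed, in Example~\ref{ex:EL} we have
$h(A_3,\shO_A)=\chi(L_1)\chi(L_2)$, and so (a) is an equality whenever $L_3$ is
principal.

Part (b) follows from (a), by Lemma~\ref{lem:exists} and \eqref{eq:positive}. We prove
(a) by induction on $n$, and may therefore assume (b) in smaller dimensions. Combined
with \eqref{eq:severi}, this shows that a variety $F$ of general type and maximal
Albanese dimension, with $0<\dim F<n$, satisfies
\begin{equation}\label{eq:induction}
  v(F)\geq2,\qquad\text{and}\qquad v(F)\geq4\quad\text{unless $\chi(F)=1$.}
\end{equation}

\newpar\label{par:fibration}
Put $h=h(K,Q)$ and $i=\dim K$; we may assume that $h>0$. We first attach a fiber space
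to the pair $(K,Q)$, in the way that is familiar from \cite{EL}. Let $B=A/K$, and let
$g\colon X\to B$ be the induced morphism. After a birational modification of $X$, it
factors as
\[
  X\xrightarrow{\ f\ }Z\xrightarrow{\ b\ }B,
\]
where $Z$ is smooth, $b$ is generically finite, and $f$ is an algebraic fiber space that
is smooth outside a simple normal crossing divisor. The map $\Pic^0(B)\to\Pic^0(Z)$ is
injective, because $\Pic^0(B)\to\Pic^0(X)$ is. As $B\neq0$, the number $d=\dim Z$ is
positive.

The general fiber $F$ of $f$ is of general type, and it maps generically finitely into a
coset of $K$. In particular $\dim F\leq i$. By \eqref{eq:gv}, the sheaf
$R^ig_*(\omega_X\otimes Q)$ is nonzero. It is torsion-free on $g(X)$, and so
$H^i(F,\omega_F\otimes Q)\neq0$. Therefore $\dim F=i$, and $Q$ is trivial on $F$. By
\S\ref{par:kollar},
\[
  \shL=R^if_*(\omega_X\otimes Q)
\]
is a line bundle on $Z$ with $h^0_b(\shL)=h$.

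\newpar\label{par:cover}
Let $m$ be the order of $Q$, and let $X'\to X$ be the corresponding connected cyclic
\'etale cover. It splits completely over $F$. In the Stein factorization
$X'\to Z_0\to Z$, the first morphism thus has general fiber $F$, and the second one is a
cyclic cover of degree $m$. Choose a resolution $Z'$ of $Z_0$, and let
$u\colon Z'\to Z$ be the resulting morphism.

According to \S\ref{par:kollar}, the $i$-th direct image of $\omega_{X'}$ on $Z$ is
$u_*\omega_{Z'}$. Hence $\shL$ is a summand of $u_*\omega_{Z'}$, and we get a nonzero
morphism $u^*\shL\to\omega_{Z'}$. Together with \eqref{eq:clifford}, this gives
\[
  \vol(K_{Z'})\geq m\vol(\shL)\geq m\cdot d!\cdot h,
\]
and so $Z'$ is of general type. We apply \eqref{eq:product} to a model of
$X'\dashrightarrow Z'$, and divide by $m$. The result is
\begin{equation}\label{eq:chain}
  v(X)\ \geq\ v(F)\,\frac{v(Z')}{m}\ \geq\ v(F)\,\frac{\vol(\shL)}{d!}\ \geq\ v(F)\cdot h.
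\end{equation}
So far, we only have $v(X)\geq 2h$. The second factor of $2$ comes from the base or from
the fiber, depending on whether or not $Z_0\to Z$ is \'etale.

\newpar\label{par:etale}
Suppose first that $Z_0\to Z$ is \'etale. Then $u_*\omega_{Z'}$ is a direct sum of
twists of $\omega_Z$ by torsion line bundles, and $\shL$ is one of them. It follows from
\eqref{eq:gv} that $h=\chi(Z)$. Now \eqref{eq:chain}, \eqref{eq:induction} and
\eqref{eq:severi} give
\[
  v(X)\geq v(F)\cdot v(Z)\geq 2\cdot 2h.
\]

\newpar\label{par:ramified}
Otherwise, by purity of the branch locus, $Z_0\to Z$ is ramified over a prime divisor
$D\subseteq Z$, say with index $e\geq2$. The next lemma rests on a classical property
of multiple fibers; see \cite{ELW} for a much more general statement.

\begin{lemma}\label{lem:divisible}
The integer $\chi(F)$ is divisible by $e$.
\end{lemma}

\begin{proof}
Over the generic point of $D$, the pullback of $D$ to $Z_0$ is divisible by $e$, and
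hence so is its pullback to $X'$. Because $X'\to X$ is \'etale, every component of
$f^*D$ that dominates $D$ has multiplicity divisible by $e$.

Let $\Gamma\subseteq Z$ be a general complete intersection curve of very ample divisors,
and choose a point $z\in\Gamma\cap D$. By Bertini's theorem, $f^{-1}(\Gamma)$ is smooth
and irreducible. Its fiber over $z$ has the form $eG$ for an effective divisor $G$, and
the line bundle $\shO_G(G)$ is torsion. Flatness over $\Gamma$ now gives
\[
  \chi(F,\shO_F)=\chi(\shO_{eG})=\sum_{l=0}^{e-1}\chi\bigl(\shO_G(-lG)\bigr)
  =e\cdot\chi(\shO_G).
\]
It remains to note that $\chi(F)=\pm\chi(F,\shO_F)$.
\end{proof}

In particular, $\chi(F)\neq1$. We get $v(F)\geq4$ from \eqref{eq:induction}, and then
$v(X)\geq4h$ from \eqref{eq:chain}. This completes the proof of
Theorem~\ref{thm:main}.

\section{The case of equality}

\newpar
A \emph{bidouble cover} of $A$ is a finite Galois cover $Y\to A$ with group $(\ZZ/2)^2$
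and with $Y$ normal and irreducible. Its reduced branch divisor has the form
$D_1+D_2+D_3$, where $D_k$ consists of the components whose inertia group is generated
by the $k$-th involution. The quotient by that involution is branched along the sum of
the other two divisors.

\begin{theorem}\label{thm:equality}
Let $X$ be a smooth projective variety of dimension $n$, of general type and of maximal
Albanese dimension. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] One has $\chi(X,\omega_X)=0$ and $\vol(K_X)=4\cdot n!$.
\item[(b)] The Albanese variety $A$ is a product of three nonzero principally polarized
abelian varieties $(A_k,\Theta_k)$, and $X$ is birational over $A$ to a bidouble cover
with canonical singularities, for which $D_k$ is the pullback of a divisor on $A_k$
numerically equivalent to $2\Theta_k$.
\end{enumerate}
\end{theorem}

Suppose that (b) holds. The canonical class of the cover is numerically the pullback of
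$\Theta_1+\Theta_2+\Theta_3$, and since canonical singularities are rational,
\begin{equation}\label{eq:three}
  a_*\omega_X\cong\shO_A\oplus N_1\oplus N_2\oplus N_3,\qquad
  N_k\equiv\sum_{l\neq k}\Theta_l.
\end{equation}
This implies (a). We prove the converse by induction on $n$. The plan is to look at
equality in \eqref{eq:chain} for each summand in \eqref{eq:CJ}, to deduce by counting
ranks that $a$ has degree $4$, and then to determine the branch divisors.

\newpar\label{par:BPS}
Barja, Pardini and Stoppino \cite{BPS2} have determined when equality holds in the
Clifford--Severi inequalities. Let $b\colon Z\to B$ be as in \eqref{eq:clifford}, with
$d\geq2$.
\begin{enumerate}
\item[(E1)] If $\vol(M)=d!\cdot h^0_b(M)>0$, then $b$ is birational onto $B$.
\item[(E2)] If $v(Z)=2\chi(Z)>0$, then $b$ is surjective of degree $2$.
\item[(E3)] If $b$ is surjective of degree $2$, and if $v(Z)=2$ and $\chi(Z)=1$, then
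the double cover of $B$ in the Stein factorization has canonical singularities, and its
branch divisor is numerically twice a principal polarization; see also
\cite[Prop.~4.1]{Jia}.
\end{enumerate}
Statement (E3) is also true for $d=1$, by the Hurwitz formula. So is (E1) when
$\deg M=1$: the map that takes $P\in\Pic^0(B)$ to the unique point in
$|M\otimes b^*P|$ is injective, hence $Z$ is an elliptic curve and $b$ is an
isomorphism.

\newpar\label{par:types}
Assume from now on that $\chi(X)=0$ and $v(X)=4$. Call an abelian subvariety $K\neq A$
\emph{relevant} if $K=K_j$ for some $j$ in \eqref{eq:CJ}. By Lemma~\ref{lem:exists},
relevant subvarieties exist and are nonzero. Given one, we run the construction of the
previous section with $Q=Q_j^{-1}$, keeping the same notation. Then $h=1$, and all the
estimates have to be equalities.

\begin{lemma}\label{lem:types}
The morphisms $a$ and $b$ are surjective, and one of the following holds.
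\begin{enumerate}
\item[(I)] The cover $Z_0\to Z$ is \'etale, $\deg b=2$, $v(Z)=v(F)=2$, and
$\chi(Z)=\chi(F)=1$.
\item[(II)] The cover $Z_0\to Z$ is ramified, $\deg b=1$, $v(Z')=m$, $v(F)=4$, and
$\chi(F)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of \S\ref{par:etale}, we find $v(Z)=v(F)=2$ and $\chi(Z)=\chi(F)=1$.
If $d$ were equal to $1$, then $Z$ would be a curve of genus $2$. For a general torsion
point $P\in\Pic^0(A)$, the higher direct images of $\omega_X\otimes P$ under $f$ vanish,
and $f_*(\omega_{X/Z}\otimes P)$ would be a nef line bundle by Fujita's theorem
\cite{Fuj}. The Riemann--Roch theorem would then give $\chi(X)\geq1$. Thus $d\geq2$, and
$b$ is surjective of degree $2$ by (E2).

In the situation of \S\ref{par:ramified}, we find $v(F)=4$, $v(Z')=m$, and
$\vol(\shL)=d!$. By (E1), the morphism $b$ is birational onto $B$. In both situations
$\dim A=i+d=n$, and so $a$ is surjective.

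By Lemma~\ref{lem:divisible} and \eqref{eq:severi}, it only remains to exclude
$\chi(F)=0$ in the ramified case. Suppose that $\chi(F)=0$. By induction, $F$ is as in
Theorem~\ref{thm:equality}(b). In particular, its Albanese variety $K'$ maps to $K$ by
an isogeny.

Let $\Gamma$ and $z$ be as in the proof of Lemma~\ref{lem:divisible}, let $\CC[[t]]$ be
the completed local ring of $\Gamma$ at $z$, and put $\Bbbk=\CC((t))$. The $K$-torsor
$A\to B$ becomes trivial over $\CC[[t]]$, and so we get a morphism
$X_\Bbbk\to K_\Bbbk$, where $X_\Bbbk$ is the base change of $f$. Over the algebraic
closure, it lifts to an Albanese map
$\alpha\colon X_{\bar\Bbbk}\to K'_{\bar\Bbbk}$. Each element $\sigma$ of the Galois
group changes $\alpha$ by the translation with a point $\tau\in\ker(K'\to K)$.

Consider the decomposition \eqref{eq:three} for $\alpha$. The four summands have distinct
numerical classes, and therefore $\sigma$ takes each $N_k$ to its translate by
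$\pm\tau$. The components of $\Pic(K')$ are proper, so there is a specialization map
\[
  \Pic(K')(\bar\Bbbk)\to\Pic(K')(\CC).
\]
It is invariant under $\sigma$, and it commutes with translation by $\tau$. The
specialization of $N_k$ is thus invariant under translation by $\tau$, which means that
$\tau$ lies in the $k$-th factor of $K'$. As this holds for $k=1,2,3$, we get $\tau=0$.
In other words, $\alpha$ is defined over $\Bbbk$.

Now $Q$ is trivial on $F$, hence on $K'$. It follows that $X'\to X$ splits completely
over $X_\Bbbk$, and so $Z_0\to Z$ splits completely over $\Bbbk$. This contradicts the
fact that it is ramified over $D$.
\end{proof}

\newpar
We can now compute the degree $\delta$ of the Albanese map. For a relevant subvariety
$K$, let $t(K)$ be the order of the kernel of $\Pic^0(K)\to\Pic^0(F)$, and put
$r(K)=t(K)\cdot\deg b$.

\begin{lemma}\label{lem:four}
We have $\delta=4$. There are exactly three relevant subvarieties, and each of them
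satisfies $r(K)=2$.
\end{lemma}

\begin{proof}
Let $K$ be relevant. Identify the coset dominated by $F$ with $K$. The morphism $F\to K$
lifts to an isogenous abelian variety of degree $t(K)$ over $K$, and the lifting is
injective on $\Pic^0$. Its degree is $\delta/r(K)$, which is at least $2$ because $F$ is
of general type. Since $v(F)=2\chi(F)$ in both cases of Lemma~\ref{lem:types}, we deduce
from (E2) that
\begin{equation}\label{eq:half}
  r(K)\mid\delta,\qquad r(K)\leq\delta/2,\qquad\text{and}\qquad
  r(K)=\delta/2\ \text{ if }\dim K\geq2.
\end{equation}

Now restrict \eqref{eq:CJ} to a general coset of $K$. The left-hand side becomes the sum
of the direct images of $\omega_F$, taken over the $\deg b$ fibers $F$ above that coset.
On the right-hand side, a summand with $K\subseteq K_j$ becomes a sum of copies of
$Q_j|_K$. A summand with $K\not\subseteq K_j$ is ample on a general curve in the coset,
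and so it has no nonzero morphism to any element of $\Pic^0(K)$. Add up the dimensions
of the top cohomology groups of all twists by $\Pic^0(K)$. By Serre duality, we obtain
\begin{equation}\label{eq:rank}
  r(K)=\sum_{K_j\supseteq K}\rk\shG_j.
\end{equation}
More precisely, exactly $t(K)$ line bundles $Q_j|_K$ occur in this sum, and each of them
accounts for total rank $\deg b$.

No relevant subvariety is properly contained in another one. Indeed, if
$K\subsetneq\tilde K$, then $\dim\tilde K\geq2$, and \eqref{eq:rank} gives
$r(K)>r(\tilde K)=\delta/2$, contrary to \eqref{eq:half}. The summand $\shO_A$ occurs
exactly once in \eqref{eq:CJ}, and so
\begin{equation}\label{eq:delta}
  \delta-1=\sum_{K\text{ relevant}}\bigl(r(K)-1\bigr),
\end{equation}
with every term positive. By \eqref{eq:half}, the number $s$ of terms is at least $3$.

If all relevant subvarieties have dimension at least $2$, then $\delta$ is even and
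$\delta-1=s(\delta/2-1)$. The only solution is $\delta=4$ and $s=3$.

Suppose that some relevant $K$ is an elliptic curve. The restriction of $a_*\omega_X$ to
a general coset has Euler characteristic $\chi(F)\cdot\deg b=2$. Every summand with
$K\not\subseteq K_j$ contributes at least $1$, and the other summands contribute $0$.
Hence $s=3$, and each of the other two relevant subvarieties $\tilde K$ belongs to a
single summand. The sum \eqref{eq:rank} for $\tilde K$ then has two terms, one of which
is $\shO_A$. This forces $t(\tilde K)=1$ in case (I) and $t(\tilde K)=2$ in case (II),
and so $r(\tilde K)=2$. Now \eqref{eq:delta} reads $\delta=r(K)+2$. Since $r(K)\geq2$
divides $\delta$, we again get $r(K)=2$ and $\delta=4$.
\end{proof}

\newpar\label{par:quadratic}
Each relevant subvariety $K$ determines a quadratic subextension of $\CC(X)/\CC(A)$. In
case (I), put $W=Z$ and $\psi=1$. In case (II), we have $t(K)=2$, and $Q|_K$ is
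nontrivial because $Z_0\to Z$ is ramified. After changing $Q$ by a torsion point of
$\Pic^0(B)$, we may assume that $m=2$; this affects neither $h$ nor $F$. Put $W=Z'$, and
let $\psi\in\CC(A)$ be a function whose square root defines the \'etale double cover
given by $Q$.

In both cases, $W\to B$ has degree $2$, and $v(W)=2$ and $\chi(W)=1$. Write
$\CC(W)=\CC(B)(\sqrt\varphi)$. Then
\begin{equation}\label{eq:root}
  \sqrt{\varphi\psi}\in\CC(X).
\end{equation}
This is clear in case (I); in case (II), it holds because both $\sqrt\varphi$ and
$\sqrt\psi$ generate $\CC(X')$ over $\CC(X)$. By (E3), the double cover of $A$ defined by
$\sqrt{\varphi\psi}$ is branched along the pullback of twice a principal polarization on
$A/K$.

Denote the three relevant subvarieties by $A_1,A_2,A_3$. The resulting quadratic
extensions are distinct, because their branch divisors are. As $\delta=4$, the
normalization $Y$ of $A$ in $\CC(X)$ is a bidouble cover. Let $\theta_k$ be the numerical
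class of $\frac12D_k$, viewed as a semi-positive hermitian form. We have just seen that
$\sum_{l\neq k}\theta_l$ is the pullback of a principal polarization on $A/A_k$. In
particular, $A_k$ lies in the kernel of $\theta_l$ for $l\neq k$.

\newpar
We claim that $\Theta_k=\theta_k|_{A_k}$ is a principal polarization. Take $K=A_k$. Either
of the other two quadratic extensions induces a double cover of a general coset of $K$,
branched along $D_k$; let $\bar F$ be a resolution of it. In case (I), $F$ is birational
to $\bar F$. In case (II), $F$ is birational to the \'etale double cover of $\bar F$
defined by $\sqrt\psi$. Either way, $v(\bar F)=2$ and $\chi(\bar F)=1$, and the claim
follows from (E3).

For $l\neq k$, the class $\theta_k+\theta_l$ is integral and restricts to a principal
polarization on $A_k$. The associated orthogonal projection is therefore a homomorphism
$\pi_k\colon A\to A_k$. It agrees with the orthogonal projection for $\theta_k$, and so
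it vanishes on the other two subvarieties. We conclude that
\[
  A=A_1\times A_2\times A_3\times C\qquad\text{and}\qquad
  \theta_k=\Theta_k+\eta_k,
\]
where $C$ is the common kernel of the $\pi_k$, and $\eta_k$ is a nef rational class on
$C$. Moreover, $\eta_k+\eta_l$ is ample on $C$ for $k\neq l$. If $C\neq0$, we may
thus choose the numbering so that $\eta_3\neq0$.

\newpar
It remains to show that $C=0$, and that $Y$ has canonical singularities. Take $K=A_3$,
write $A=B\times A_3$, and consider the principal polarization
\[
  \Theta=(\theta_1+\theta_2)+\Theta_3
\]
on this product.

\begin{lemma}\label{lem:effective}
The class $2K_X-2a^*\Theta$ is represented by an effective divisor.
\end{lemma}

\begin{proof}
The divisor $D_1+D_2$ is cut out by a section $\phi$ of a line bundle
$N\equiv2(\theta_1+\theta_2)$ on $B$. The divisor $D_3$ is cut out by a section of
$M\boxtimes H$, where $M\equiv2\eta_3$ and $H\equiv2\Theta_3$. Write this section as
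$\gamma=\sum_\nu c_\nu\vartheta_\nu$, where the $\vartheta_\nu$ are a basis of
$H^0(A_3,H)$, and where $c_\nu\in H^0(B,M)$ and $c_1\neq0$. Let $dw$ and $dz$ be nonzero
holomorphic top forms on $B$ and $A_3$. The line bundles $N$ and $H$ are globally
generated, and $N\boxtimes H\equiv2\Theta$. It therefore suffices to prove that, for all
nonzero $s\in H^0(B,N)$ and $\vartheta\in H^0(A_3,H)$, the rational bicanonical form
\[
  \beta=\beta_B\cdot\frac{c_1\vartheta\,dz^{\otimes2}}{\gamma},\qquad\text{where}\quad
  \beta_B=\frac{s\,dw^{\otimes2}}{\phi},
\]
pulls back to a regular form on $X$.

Let $E\subseteq X$ be a prime divisor. If $E$ dominates $B$, then $\beta$ is regular along
$E$, because the double cover of a general coset of $A_3$ branched along $D_3$ has
canonical singularities, by (E3). Otherwise, $\ord_E$ restricts on $\CC(B)$ to
$\lambda\cdot\ord_G$, for an integer $\lambda\geq1$ and a prime divisor $G$ on a smooth
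birational model $B'\to B$. For a bicanonical form, write $\wt=\ord+2$. Under pullback,
this number gets multiplied by the ramification index. We have to show that
$\wt_E(\beta)\geq2$.

Choose coordinates $x_1,\dots,x_d$ at a general point of $G$, with $G=\{x_1=0\}$. Write
$\gamma=x_1^\mu\gamma'$, where $\mu=\min_\nu\ord_G(c_\nu)$. Over a general point of $G$,
the section $\gamma'$ restricts to a nonzero section of $H$, and one half of its divisor
is log canonical by \cite[Prop.~3.5]{EL}. Inversion of adjunction \cite{Kwk} shows that
\[
  \bigl(B'\times A_3,\ G\times A_3+\tfrac12\operatorname{div}\gamma'\bigr)
\]
is log canonical over the generic point of $G$. In particular, the form
\[
  \rho=\frac{1}{\gamma'}\Bigl(\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_d\wedge
  dz\Bigr)^{\otimes2}
\]
satisfies $\wt_E(\rho)\geq0$. Locally, $\beta$ is the product of $\rho$, of
$x_1^{\wt_G(\beta_B)}$, and of a regular function. Hence
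\[
  \wt_E(\beta)\geq\lambda\cdot\wt_G(\beta_B).
\]
By (E3), the pullback of $\beta_B$ is regular on every smooth model of $W$. If $\CC(W)$
is unramified over $G$, this gives $\wt_G(\beta_B)\geq2$, and we are done. If it is
ramified, then $\wt_G(\beta_B)\geq1$, and $\ord_G(\varphi)$ is odd. But
$\ord_E(\varphi\psi)$ is even by \eqref{eq:root}, and $\ord_E(\psi)$ is even because
$\sqrt\psi$ defines an \'etale cover of $A$. Thus $\lambda$ is even, and we are done in
this case as well.
\end{proof}

\newpar
Let $\Xi$ be an effective $\mathbb{Q}$-divisor with $K_X\equiv a^*\Theta+\Xi$. The class
$a^*\Theta$ is big and nef, and its volume is already $4\cdot n!$. By the Hurwitz
formula, $a_*K_X\equiv4(\theta_1+\theta_2+\theta_3)=4(\Theta+\eta_3)$, and so
\[
  (a^*\Theta)^{n-1}\cdot\Xi=4\,\Theta^{n-1}\cdot\eta_3.
\]
If $C\neq0$, this number is positive. The function
$\varepsilon\mapsto\vol(a^*\Theta+\varepsilon\Xi)$ is nondecreasing, and its derivative
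at $0$ equals $n\,(a^*\Theta)^{n-1}\cdot\Xi$ by \cite[Thm.~A]{BFJ}. We would get
$\vol(K_X)>4\cdot n!$, which is a contradiction. Therefore $C=0$.

Now $K_Y$ is numerically the pullback of $\Theta$, and so the exceptional divisor
$K_{X/Y}$ is numerically equivalent to $\Xi$. By the negativity lemma, it is effective.
This means that $Y$ has canonical singularities, and Theorem~\ref{thm:equality} is
proved.

\newpar
Example~\ref{ex:EL} does not exhaust the varieties in Theorem~\ref{thm:equality}. One
can twist the three line bundles in \eqref{eq:three} by $2$-torsion points of $\Pic^0(A)$
whose product is trivial. For $n=3$, this gives the threefolds of geometric genus one
found by Chen and Hacon; see \cite{CDJ}. Case (II) of Lemma~\ref{lem:types} occurs for
these twisted covers. We do not know the second smallest volume of a variety with
$\chi(X,\omega_X)=0$ in arbitrary dimension. Is it at least $(4+\varepsilon)\cdot n!$,
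for some $\varepsilon>0$ independent of $n$?

\end{document}
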